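\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title{\bf Sobolev spaces and heat traces on projective varieties and stratified pseudomanifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be the regular part of an irreducible complex projective variety with the Fubini--Study metric, or of a compact stratified pseudomanifold with an iterated edge metric. Bei showed that, for any vector bundle with a metric connection over $M$, the spaces $W^{1,2}$ and $W^{1,2}_0$ agree, the Sobolev and Rellich embeddings hold, and the heat trace of a Schr\"odinger type operator with potential bounded from below is controlled by the scalar one. We give a short proof of these results which includes the scalar case. The analysis is reduced to one $L^1$ inequality for solutions of the heat equation. The Sobolev inequality is deduced directly from the Euclidean one, by coordinate projections for a variety and by convex charts for a pseudomanifold.
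\end{abstract}

\tableofcontents

\section*{Introduction}

The regular part of a singular space is an incomplete Riemannian manifold, often with unbounded curvature, and the basic facts of analysis on closed manifolds have to be established anew on it. For stratified spaces this program goes back to Cheeger \cite{Ch}. For projective varieties with arbitrary singularities the scalar theory is due to Li and Tian \cite{LT}. In \cite{Bei} Bei extended it to sections of vector bundles, over both classes of spaces. The purpose of this paper is to give a simpler proof of the main results of \cite{Bei}. The first two are Theorems 0.1 and 0.2 there.

\begin{teo}\label{A}
Let $V\subset\CP^n$ be an irreducible projective variety of complex dimension $v\geq1$, and give $M=\reg(V)$ the metric induced by the Fubini--Study metric. Let $(E,h)$ be a Riemannian or Hermitian vector bundle over $M$ with a metric connection $\nabla$. Then:
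\begin{itemize}
\item $W^{1,2}(M,E)=W^{1,2}_0(M,E)$.
\item If $v>1$, then $W^{1,2}(M,E)$ embeds continuously in $L^{\frac{2v}{v-1}}(M,E)$.
\item $W^{1,2}(M,E)$ embeds compactly in $L^2(M,E)$.
\end{itemize}
\end{teo}

\begin{teo}\label{B}
In the setting of Theorem \ref{A}, let $k$ be the rank of $E$ and let $P=\nabla^t\nabla+L$, where $L\in C^\infty(M,\End(E))$ is symmetric and $L\geq c$ for some $c\in\mathbb{R}$. Denote by $P^\F$ and $\Delta^\F$ the Friedrichs extensions of $P$ and of the scalar Laplacian. Then for every $t>0$ both heat operators are trace class, and
$$\Tr(e^{-tP^\F})\leq k\,e^{-tc}\Tr(e^{-t\Delta^\F}).$$
\end{teo}

The third combines Theorems 0.4 and 0.5 of \cite{Bei}.

\begin{teo}\label{C}
Let $X$ be a compact smoothly Thom--Mather stratified pseudomanifold of dimension $m\geq1$, and give $M=\reg(X)$ an iterated edge metric. Then the conclusions of Theorems \ref{A} and \ref{B} hold on $M$, with the condition $v>1$ replaced by $m>2$ and the exponent $\frac{2v}{v-1}$ by $\frac{2m}{m-2}$.
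\end{teo}

Unlike in \cite{Bei}, compactness is stated here without a restriction on the dimension, and $P$ need not be positive. We do not return to the applications which \cite{Bei} draws from these theorems.

Let us recall how they have been proved so far. In \cite{Bei} the equality $W^{1,2}=W^{1,2}_0$ is obtained by smoothing a section, truncating it and multiplying it by cut-off functions, which on a variety are built from Hironaka's resolution. The trace inequality rests on a separate theory, the domination of semigroups \cite{HSU1,HSU2,Gu}, developed through the Beurling--Deny criterion, operator domains and resolvents. Lenz, Schmidt and Wirth \cite{LSW} later showed that domination of forms also transfers the equality $W^{1,2}=W^{1,2}_0$ from functions to sections. The scalar Sobolev inequality is an external input. On a variety it is taken from \cite{LT}, and the usual ways to it are the Michael--Simon inequality \cite{MS} and heat kernel comparison. (The recent short proof of Guo, Song and Sturm \cite{GSS} concerns a wide class of K\"ahler metrics, but uses Yau's theorem and stays below the critical exponent.) On a pseudomanifold it is taken from Akutagawa, Carron and Mazzeo \cite{ACM}, who use heat kernel bounds on cones.

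None of these results is used below. The paper is organized as follows. The first section lists the textbook facts we need. The second proves that
$$\int_M(|s(t)|-f(t))_+\leq\int_M(|s(0)|-f(0))_+$$
when a section $s$ and a function $f$ solve their respective heat equations. The third section applies this inequality three times, obtaining the equality $W^{1,2}=W^{1,2}_0$, the $L^1$ bound needed for the trace class property, and the domination of semigroups. The last two sections verify the geometric hypotheses. On a variety the cut-off functions take one integration by parts, and the Sobolev inequality follows because taking the $\ell^2$ norm along the fibres of a coordinate projection does not increase the Dirichlet integral. On a pseudomanifold it follows because the cone over a convex set is convex.

Several ingredients are borrowed. Prop.~\ref{kato} is the inequality of Kato \cite{Ka} in the form given in \cite{HSU2}, and deducing $L^1$ contraction from it is a familiar device for parabolic equations. Density is proved by looking at the orthogonal complement, as in \cite{LSW}. The differential inequality in Prop.~\ref{heat} is Nash's \cite{Na}. Cut-off functions built from a potential with logarithmic poles go back to Sibony \cite{Si}, see also Ruppenthal \cite{Ru}. Those of Prop.~\ref{Xcut} follow the induction of Bei and G\"uneysu \cite{BG}, which is shorter here because we only need bounded energy. Computing the volume of a variety by coordinate projections is classical \cite[Ch.~0.2]{GH}, and the linear algebra in \eqref{jac} is applied in \cite{Bei,Ru} to a resolution map. Euclidean charts were used for the Sobolev inequality on spaces of depth one by Oikonomopoulos \cite{Oi}. What we believe to be new is the proof of the Sobolev inequality by projections and the reduction of the analysis to a single inequality.

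\section{Background material}

Let $(M,g)$ be a Riemannian manifold without boundary, not necessarily complete, and let $(E,h,\nabla)$ be a vector bundle over $M$ with a metric and a metric connection. Functions are real valued, $\Delta=d^td\geq0$, and integrals and the norms $\|\cdot\|_p$ refer to the Riemannian measure. The Hilbert space $W^{1,2}(M,E)$ consists of the $L^2$ sections $s$ whose distributional derivative $\nabla s$ is in $L^2$, with $\|s\|_{1,2}^2=\|s\|_2^2+\|\nabla s\|_2^2$. The closure of $C_c^\infty(M,E)$ in it is $W_0^{1,2}(M,E)$.

Besides the spectral theorem and interior elliptic regularity, we use two classical results of analysis \cite[Theorems 4.12 and 6.3]{AF}.
\begin{itemize}
\item (Sobolev) If $G\subset\mathbb{R}^m$ is open, bounded and convex, then $W^{1,2}(G)$ embeds continuously in $L^{q_m}(G)$. Here $q_m:=\frac{2m}{m-2}$ for $m>2$, and we put $q_1=q_2:=4$.
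\item (Rellich) Multiplication by a compactly supported continuous function is a compact operator from $W^{1,2}(M,E)$ to $L^2(M,E)$.
\end{itemize}

Let $P=\nabla^t\nabla+L$ with $L$ smooth, symmetric and $L\geq0$.

\begin{defi}
An \emph{admissible solution} for $P$ on an open set $\Omega\subset M$ is a continuous map $s:[0,\infty)\to L^2(\Omega,E)$ which is smooth on $(0,\infty)\times\Omega$, solves $(\partial_t+P)s=0$ there, and satisfies $\int_0^t\|\nabla s(\tau)\|_2\,d\tau<\infty$ for all $t>0$.
\end{defi}

For every $\sigma\in L^2(M,E)$, $s(t)=e^{-tP^\F}\sigma$ is an admissible solution. Indeed, for $t>0$ it is a smooth curve in the domain of every power of $P^\F$, so it is smooth by elliptic regularity. Moreover the inequality $\|\nabla s\|_2^2\leq\langle Ps,s\rangle$ passes from $C_c^\infty(M,E)$ to the domain of $P^\F$, with equality if $L=0$. The spectral theorem then gives $\|\nabla s(t)\|_2\leq t^{-1/2}\|\sigma\|_2$.

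The geometry will enter only through the following conditions on $M$ and on an open set $\Omega\subset M$ whose complement has measure zero.
\begin{itemize}
\item[(H1)] $\vol(M)<\infty$.
\item[(H2)] There are Lipschitz functions $0\leq\chi_j\leq1$ with compact support in $\Omega$ such that $\sup_j\|d\chi_j\|_2<\infty$ and, on each compact subset of $\Omega$, $\chi_j=1$ for all large $j$.
\item[(H3)] There are $q\in(2,\infty)$ and $K>0$ such that $\|u\|_q\leq K\|u\|_{1,2}$ for all $u\in C_c^\infty(\Omega)$.
\end{itemize}

\section{Kato's inequality and comparison of solutions}

For $\epsilon>0$ put $|s|_\epsilon:=(|s|^2+\epsilon^2)^{1/2}$.

\begin{prop}\label{kato}
Every smooth section $s$ satisfies
$$\big|d|s|_\epsilon\big|\leq|\nabla s|\qquad\text{and}\qquad |s|_\epsilon\,\Delta|s|_\epsilon\leq\re h(\nabla^t\nabla s,s).$$
\end{prop}

\begin{proof}
Apply $\frac12d$ and $\frac12\Delta$ to $|s|_\epsilon^2=|s|^2+\epsilon^2$. We get
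$$|s|_\epsilon\,d|s|_\epsilon=\re h(\nabla s,s),\qquad |s|_\epsilon\,\Delta|s|_\epsilon-\big|d|s|_\epsilon\big|^2=\re h(\nabla^t\nabla s,s)-|\nabla s|^2.$$
The first identity gives the first inequality, and then the second identity gives the second.
\end{proof}

\begin{prop}\label{comp}
Assume \emph{(H1)}, \emph{(H2)} and $L\geq0$. Let $s$ and $f$ be admissible solutions on $\Omega$ for $P$ and for $\Delta$ respectively. Then for all $t>0$
\begin{equation}\label{main}
\int_\Omega(|s(t)|-f(t))_+\leq\int_\Omega(|s(0)|-f(0))_+ .
\end{equation}
\end{prop}

\begin{proof}
The function $F(a)=\frac12\big(a+\sqrt{a^2+\epsilon^2}\big)$ is convex, with $0\leq F'\leq1$. Put $w=F(|s|_\epsilon-f)$, which differs from $(|s|-f)_+$ by at most $2\epsilon$. By Prop.~\ref{kato} we have $|dw|\leq|\nabla s|+|df|$ and
$$(\partial_t+\Delta)w=F'\cdot(\partial_t+\Delta)|s|_\epsilon-F''\cdot\big|d(|s|_\epsilon-f)\big|^2\leq-F'\cdot\frac{h(Ls,s)}{|s|_\epsilon}\leq0 .$$
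Multiply by $\chi_j$, integrate over $[\delta,t]\times\Omega$ and let $\delta\to0$. This gives
$$\int_\Omega\chi_jw(t)-\int_\Omega\chi_jw(0)\leq-\int_0^t\langle d\chi_j,dw(\tau)\rangle_{L^2}\,d\tau .$$
The forms $d\chi_j$ are bounded in $L^2$ and eventually vanish on each compact subset of $\Omega$, so they tend weakly to $0$. Since $\|dw(\tau)\|_2$ is integrable on $(0,t)$, the right hand side tends to $0$ by dominated convergence. Hence $\int_\Omega w(t)\leq\int_\Omega w(0)$. As the volume is finite, \eqref{main} follows by letting $\epsilon\to0$.
\end{proof}

\section{Two general results}

In this section we assume (H1), (H2) and (H3).

\subsection{Sobolev spaces of sections}

\begin{prop}\label{sob}
The following properties hold:
\begin{itemize}
\item $C_c^\infty(\Omega,E)$ is dense in $W^{1,2}(M,E)$. In particular $W^{1,2}(M,E)=W^{1,2}_0(M,E)$.
\item $\|s\|_q\leq K\|s\|_{1,2}$ for all $s\in W^{1,2}(M,E)$.
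\item The inclusion $W^{1,2}(M,E)\hookrightarrow L^2(M,E)$ is compact.
\end{itemize}
\end{prop}

\begin{proof}
Let $\sigma\in W^{1,2}(M,E)$ be orthogonal to $C_c^\infty(\Omega,E)$. Then $\nabla^t\nabla\sigma=-\sigma$ on $\Omega$ in the sense of distributions. So $\sigma$ is smooth on $\Omega$, and $s(t)=e^t\sigma$ is an admissible solution for $\nabla^t\nabla$. By \eqref{main} with $f=0$ we have $e^t\|\sigma\|_1\leq\|\sigma\|_1<\infty$. Thus $\sigma=0$, which proves the first point.

For the second point we may therefore take $s\in C_c^\infty(\Omega,E)$. The function $u=|s|_\epsilon-\epsilon$ lies in $C_c^\infty(\Omega)$ and satisfies $0\leq u\leq|s|$ and $|du|\leq|\nabla s|$. Apply (H3) to $u$ and let $\epsilon\to0$.

Finally, H\"older's inequality gives $\|s-\chi_js\|_2\leq K\|1-\chi_j\|_{\frac{2q}{q-2}}\|s\|_{1,2}$, and $\|1-\chi_j\|_{\frac{2q}{q-2}}\to0$. So the inclusion is the norm limit of the compact operators $s\mapsto\chi_js$.
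\end{proof}

\subsection{Schr\"odinger type operators}

\begin{prop}\label{heat}
Let $P=\nabla^t\nabla+L$ with $L$ smooth, symmetric and $L\geq c$. Let $k$ be the rank of $E$ and let $\nu=\frac{q}{q-2}$. Then for all $t>0$
$$\Tr(e^{-t\Delta^\F})\leq e^t\Big(\frac{\nu K^2}{t}\Big)^{\nu}\vol(M)\qquad\text{and}\qquad\Tr(e^{-tP^\F})\leq k\,e^{-tc}\Tr(e^{-t\Delta^\F}).$$
\end{prop}

\begin{proof}
Since $(P-c)^\F=P^\F-c$, we may assume $c=0$. Write $S_t=e^{-t\Delta^\F}$ and $T_t=e^{-tP^\F}$.

Let $\phi\in L^2(M)$ with $\|\phi\|_1=1$, and put $u=e^{-t}S_t\phi$ and $y(t)=\|u\|_2^2>0$. By \eqref{main}, for the trivial line bundle and $f=0$, we have $\|u\|_1\leq1$. H\"older's inequality then gives $y\leq\|u\|_q^{q/(q-1)}$, that is $y^{1+1/\nu}\leq\|u\|_q^2$. By Prop.~\ref{sob},
$$y'=-2\|u\|_{1,2}^2\leq-2K^{-2}y^{1+1/\nu}.$$
So $(y^{-1/\nu})'\geq 2/(\nu K^2)$, and $y(t)\leq(\nu K^2/2t)^\nu$. We have shown that
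$$\|S_t\phi\|_2^2\leq\beta(t)\|\phi\|_1^2\quad\text{for all }\phi\in L^2(M),\qquad\beta(t):=e^{2t}\Big(\frac{\nu K^2}{2t}\Big)^\nu.$$
As $S_t$ is self-adjoint, duality gives $\|S_t\phi\|_\infty^2\leq\beta(t)\|\phi\|_2^2$. Since $S_t\phi$ is continuous, for every $x\in M$ the functional $\phi\mapsto S_t\phi(x)$ on $L^2(M)$ has a norm $N(x)\leq\beta(t)^{1/2}$. If $\{\phi_i\}$ is an orthonormal basis of $L^2(M)$, Parseval's identity yields
$$\Tr(S_{2t})=\sum_i\|S_t\phi_i\|_2^2=\int_MN^2\leq\beta(t)\vol(M).$$
This is the first inequality, at time $2t$.

Now let $\sigma\in L^2(M,E)$ and apply \eqref{main} to $s(t)=T_t\sigma$ and $f(t)=S_t|\sigma|$. The right hand side is zero, so $|T_t\sigma|\leq S_t|\sigma|$ almost everywhere, and by continuity everywhere. Hence for each unit vector $\xi\in E_x$ the functional $\sigma\mapsto h(T_t\sigma(x),\xi)$ has norm at most $N(x)$. Let $\{\sigma_i\}$ be an orthonormal basis of $L^2(M,E)$. Using Parseval's identity and summing over an orthonormal basis of $E_x$, we get $\sum_i|T_t\sigma_i(x)|^2\leq kN(x)^2$. Integration over $M$ gives $\Tr(T_{2t})\leq k\Tr(S_{2t})$.
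\end{proof}

\section{Applications to projective varieties}

Let $V$ and $M=\reg(V)$ be as in Theorem \ref{A}. We begin by choosing $\Omega$.

Consider a standard affine chart $\{z_a\neq0\}\cong\mathbb{C}^n$ which meets $V$. For each set $I$ of $v$ affine coordinates let $\pi_I:\mathbb{C}^n\to\mathbb{C}^v$ be the corresponding projection. Let $J_I$ be the real Jacobian of its restriction to $M\cap\mathbb{C}^n$, for the Euclidean metrics. If the columns of an $n\times v$ matrix form a unitary basis of $T_xM$, then the numbers $J_I(x)$ are the squared moduli of its $v\times v$ minors. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\sum_IJ_I=1 .
\end{equation}
The set $\{J_I>0\}$ is Zariski open in $V$: it is the set of points of $V\cap\mathbb{C}^n$ where, in the Jacobian matrix of generators of the ideal, the columns not indexed by $I$ are independent. From now on we discard the projections with $J_I\equiv0$. Since $V$ is irreducible, the finitely many remaining sets $\{J_I>0\}$, taken from all the charts, have a nonempty intersection. This intersection contains a nonempty set of the form
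$$\Omega:=\{[z]\in V:\ p(z)\neq0\},$$
where $p$ is a homogeneous polynomial. Then $\Omega\subset M$, and $M\setminus\Omega$ has measure zero because $\dim(V\setminus\Omega)<v$.

Each $\pi_I:\Omega\to\mathbb{C}^v$ is a local biholomorphism. Its fibres have at most $\deg V$ points, since they consist of transverse intersections of $V$ with an $(n-v)$-plane, and these persist when the plane is moved into general position. By change of variables, for measurable $\varphi\geq0$ and the Euclidean metrics,
\begin{equation}\label{area}
\int_\Omega\varphi\,J_I=\int_{\mathbb{C}^v}\ \sum_{x\in\Omega,\ \pi_I(x)=y}\varphi(x)\ dy .
\end{equation}
Let $D_a$ be the open polydisc of radius $2$ about the origin of the $a$-th chart. These polydiscs cover $\CP^n$, and on each of them the Fubini--Study and Euclidean metrics are quasi-isometric. Each $\pi_I$ maps $D_a$ onto the polydisc $D\subset\mathbb{C}^v$ of radius $2$.

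\begin{prop}\label{Vcut}
The pair $(M,\Omega)$ satisfies \emph{(H1)} and \emph{(H2)}.
\end{prop}

\begin{proof}
By \eqref{CB} and \eqref{area}, the Euclidean volume of $\Omega\cap D_a$ is at most $\binom nv\deg(V)\vol(D)$. This gives (H1).

For (H2) consider the smooth function $\rho=\log\big(|z|^{2\deg p}/|p(z)|^2\big)$ on $\Omega$. Its sublevel sets are compact, because $V$ is compact and $p$ vanishes on $V\setminus\Omega$. Since $\log|p|^2$ is pluriharmonic where $p\neq0$, the form $i\partial\bar\partial\rho$ is a constant multiple of the K\"ahler form of $\Omega$. Taking the trace, we see that $\Delta\rho$ is a constant $\kappa$. Put $\chi_j=\min\{1,(j-\rho)_+\}$. At almost every point $d\chi_j$ equals $-d\rho$ or $0$, and therefore
\[\|d\chi_j\|_2^2=-\langle d\chi_j,d\rho\rangle_{L^2}=-\int_\Omega\chi_j\,\Delta\rho\leq|\kappa|\vol(M).\qedhere\]
\end{proof}

\begin{prop}\label{Vsob}
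The pair $(M,\Omega)$ satisfies \emph{(H3)} with $q=q_{2v}$ and with $K$ depending only on $n$.
\end{prop}

\begin{proof}
Using a fixed smooth partition of unity on $\CP^n$, we may assume that $u\in C_c^\infty(\Omega\cap D_a)$ and work with the Euclidean metric. Fix $I$ and define
$$U(y):=\Big(\sum_{x\in\Omega,\ \pi_I(x)=y}u(x)^2\Big)^{1/2},\qquad y\in\mathbb{C}^v .$$
Given $y$, choose disjoint open neighbourhoods of the points of its fibre in $\Omega$ on which $\pi_I$ has inverses $\tau_1,\dots,\tau_l$. The part of $\supp(u)$ outside these neighbourhoods is compact, so its image misses a neighbourhood of $y$. Near $y$, then, $U$ is the length of the smooth vector $(u\circ\tau_1,\dots,u\circ\tau_l)$, or zero if the fibre is empty. Thus $U$ is Lipschitz with compact support in $D$, and $|dU|^2\leq\sum_i|d(u\circ\tau_i)|^2$ almost everywhere near $y$.

Let $0<\mu_1\leq\dots\leq\mu_v\leq1$ be the singular values of the complex linear map $d\pi_I:T_x\Omega\to\mathbb{C}^v$. Its inverse has norm $\mu_1^{-1}$. Each singular value occurs twice in the real Jacobian, so that
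\begin{equation}\label{jac}
J_I=\mu_1^2\cdots\mu_v^2\leq\mu_1^2\leq1 .
\end{equation}
By \eqref{area} and \eqref{jac},
$$\|U\|_{1,2}^2\leq\int_\Omega\big(u^2+\mu_1^{-2}|du|^2\big)J_I\leq\|u\|_{1,2}^2 .$$
Since $q\geq2$, the sum of $|u|^q$ over the fibre of $y$ is at most $U(y)^q$. Hence \eqref{area} and the Sobolev inequality on $D$ give
$$\int_\Omega|u|^qJ_I\leq\int_DU^q\leq C\|U\|_{1,2}^q\leq C\|u\|_{1,2}^q,$$
with $C$ depending only on $v$. Now sum over $I$ and use \eqref{CB}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Prop.~\ref{Vcut} and Prop.~\ref{Vsob} we can apply Prop.~\ref{sob} and Prop.~\ref{heat} with $q=q_{2v}$, which equals $\frac{2v}{v-1}$ when $v>1$.
\end{proof}

\section{Applications to pseudomanifolds}

Let $X$ and $M=\reg(X)$ be as in Theorem \ref{C}, and take $\Omega=M$. From the definitions, for which see \cite[Section 5]{Bei}, we need only the following local description. Every singular point of $X$ is the point $(0,\text{vertex})$ of an open neighbourhood $O\cong B\times C(Z)$. Here $B$ is a ball about $0$ in $\mathbb{R}^{m-\ell-1}$, and $C(Z)$ is the cone, with radial variable $r\in[0,1)$, over a compact stratified pseudomanifold $Z$ of dimension $\ell$. On $\reg(O)=B\times(0,1)\times\reg(Z)$ the metric is quasi-isometric to
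\begin{equation}\label{model}
|dy|^2+dr^2+r^2g_Z,
\end{equation}
where $y\in B$ and $g_Z$ is an iterated edge metric. There are no strata of codimension one. So $1\leq\ell<m$, and a pseudomanifold of dimension one has no singular points. For a regular point of $X$ we let $O$ be a small coordinate ball, quasi-isometric to a Euclidean ball.

\begin{prop}\label{Xsob}
$M$ is a finite union of open sets, each of which is diffeomorphic, by a quasi-isometry, to a bounded convex open subset of $\mathbb{R}^m$. Consequently \emph{(H1)} holds, and \emph{(H3)} holds with $q=q_m$.
\end{prop}

\begin{proof}
We use induction on $m$. Since $X$ is compact, it suffices to write each $\reg(O)$ as such a union. For a coordinate ball there is nothing to prove, and this settles $m=1$. Otherwise the inductive hypothesis lets us replace $(\reg(Z),g_Z)$ in \eqref{model} by a bounded convex open set $G\subset\mathbb{R}^\ell$ with the metric $|d\xi|^2$. The map
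$$(y,r,\xi)\longmapsto(y,r,r\xi)$$
is a diffeomorphism of $B\times(0,1)\times G$ onto a bounded convex open set. It pulls the Euclidean metric back to $|dy|^2+dr^2+|r\,d\xi+\xi\,dr|^2$. As $\xi$ is bounded, this is quasi-isometric to $|dy|^2+dr^2+r^2|d\xi|^2$, which completes the induction. To get (H1) and (H3), add up the volumes and the Sobolev inequalities of the convex sets.
\end{proof}

\begin{prop}\label{Xcut}
$M$ satisfies \emph{(H2)}.
\end{prop}

\begin{proof}
We use induction on $m$ again. Choose finitely many neighbourhoods $O_\alpha$ as above and a continuous partition of unity $\{\psi_\alpha\}$ on $X$, with $\psi_\alpha$ compactly supported in $O_\alpha$ and smooth with bounded differential on $M$. Such a partition is obtained by taking bump functions, of $|y|^2+r^2$ in the singular neighbourhoods, and dividing by their sum.

On a coordinate ball put $\chi_{\alpha,j}=1$. On a singular neighbourhood put
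$$\chi_{\alpha,j}=\min\{1,(jr-1)_+\}\cdot\zeta_j,$$
where $\zeta_j$ are the functions given by (H2) for $\reg(Z)$. If $\ell=1$, then $Z$ is a closed manifold and we take $\zeta_j=1$. By \eqref{model} and the finiteness of $\vol(\reg(Z))$,
$$\int_{\reg(O_\alpha)}|d\chi_{\alpha,j}|^2\leq Cj^2\int_0^{2/j}r^\ell\,dr+C\|d\zeta_j\|_2^2\int_0^1r^{\ell-2}\,dr,$$
where the last term is absent for $\ell=1$. The right hand side is bounded in $j$. So the functions $\chi_j=\sum_\alpha\psi_\alpha\chi_{\alpha,j}$ satisfy $\sup_j\|d\chi_j\|_2<\infty$. They take values in $[0,1]$, have compact support in $M$, and equal $1$ on any given compact subset of $M$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Prop.~\ref{Xsob} and Prop.~\ref{Xcut} we can apply Prop.~\ref{sob} and Prop.~\ref{heat} with $q=q_m$.
\end{proof}

\end{document}
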